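\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\ve}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\la}{\lessapprox}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[Weyl sums and a del Pezzo surface of degree 2]{Quadratic Weyl sums and the error term in the Manin conjecture for a del Pezzo surface of degree 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

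\begin{abstract}
For the del Pezzo surface of degree $2$ over $\QQ$ with an $\mathbf E_7$ singularity we continue the height zeta function to $\Re s>5/6$, where it has the same poles as an explicit Euler product. The error term in the Manin conjecture is shown to be $O(B^{11/12+\ve})$ and $\Omega_\pm(B^{17/20})$. On the Riemann hypothesis $17/20$ is the exact exponent for its average.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Once the Manin conjecture is known for a variety, one would like to know how large the error term really is. We address this question for the del Pezzo surface $X\subset\PP(2,1,1,1)$ of degree $2$ given by
\[
x_0^2+x_1x_2^3+x_1^3x_3=0,
\]
which has a singularity of type $\mathbf E_7$. Let $U\subset X$ be the open set $x_1\neq0$, the complement of the only exceptional curve. A rational point with $x_1,x_2,x_3$ coprime integers has anticanonical height $H=\max\{|x_0|^{1/2},|x_1|,|x_2|,|x_3|\}$. We write $N_U(B)$ for the number of points of $U(\QQ)$ with $H\le B$.

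Baier and Browning \cite{BB} proved that
\begin{equation}\label{BB}
N_U(B)=c_XB(\log B)^7\big(1+O((\log\log B)^{-1/6})\big),
\end{equation}
as predicted by Manin \cite{FMT}, with $c_X$ the constant of Peyre \cite{P}. This is the only result for a du Val surface of degree $2$ listed in the recent overview of Colpo, Derenthal and Hwang \cite{CDH}. More precise results exist in higher degree. La Bret\`eche and Browning \cite{D5} continued the height zeta function of a $\mathbf D_5$ quartic surface to $\Re s>5/6$, and with Derenthal \cite{E6} they reached $\Re s>9/10$ for the $\mathbf E_6$ cubic surface. For a toric cubic surface, la Bret\`eche and Swinnerton-Dyer \cite{BSD} related the error term to the zeros of $\zeta(s)$. We shall find such a relation for $X$. Let $\Theta$ be the supremum of the real parts of these zeros.

\begin{thm}\label{main}
There is a polynomial $\mathcal P$ of degree $7$, with leading coefficient $c_X$, such that
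\[
E(B):=N_U(B)-B\mathcal P(\log B),\qquad \overline E(B):=\frac1B\int_1^BE(u)\dif u
\]
have the following properties, for any $\ve>0$.
\begin{itemize}
\item[(i)] $E(B)\ll B^{11/12+\ve}$.
\item[(ii)] $\overline E(B)\ll B^{(8+\Theta)/10+\ve}$.
\item[(iii)] $E(B)$ and $\overline E(B)$ are both $\Omega_\pm(B^{17/20})$.
\end{itemize}
\end{thm}

On the Riemann hypothesis the exponents in (ii) and (iii) agree, so that both are best possible. The bound $\Theta\le7/8$ of the preprint \cite{OAI}, which we do not otherwise use, gives the exponent $71/80$ in (ii).

To describe the height zeta function we identify $U(\QQ)$ with $\QQ^2$ through $(x,y)=(x_0/x_1^2,x_2/x_1)$, and put $\Delta:=x^2+y^3$. Then $H=H_\infty\prod_pH_p$, where
\[
H_\infty=\max\{1,|y|,|\Delta|,|x|^{1/2}\},\qquad H_p=\max\{1,|y|_p,|\Delta|_p\}.
\]
These formulae make sense for ad\`eles $x,y\in\Ad$. For $\sigma:=\Re s>1$ set
\[
Z(s):=\sum_{(x,y)\in\QQ^2}H(x,y)^{-s},\qquad V(s):=\int_{\Ad^2}H(x,y)^{-s}\dif x\dif y,
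\]
with Lebesgue measure on $\RR$ and $\meas(\ZZ_p)=1$. The series converges by \eqref{BB}. The integral, of the kind studied by Chambert-Loir and Tschinkel \cite{CLT}, is an Euler product that we compute in Lemma \ref{l:V}.

\begin{thm}\label{t:zeta}
The functions $Z(s)$ and $V(s)$ continue meromorphically to $\sigma>5/6$, and there is a constant $\beta$ such that
\[
Z(s)-V(s)-\frac{\beta}{s-1}
\]
is holomorphic there and $O(|s|^2)$ for $\sigma\ge5/6+\ve$. The real poles of $Z(s)$ in this half-plane are $s=1$, of order $8$, and $s=11/13$, of order $6$. There are infinitely many poles on the line $\sigma=17/20$.
\end{thm}

Both theorems come from the following comparison, whose proof occupies most of the paper. Let $w(u):=\max\{0,1-u\}$.

\begin{thm}\label{t:comp}
There is a constant $\beta$ such that, for $B\ge1$,
\[
\sum_{(x,y)\in\QQ^2}w\Big(\frac{H(x,y)}B\Big)=\int_{\Ad^2}w\Big(\frac{H(x,y)}B\Big)\dif x\dif y+\frac{\beta B}2+O(B^{5/6+\ve}).
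\]
\end{thm}

Two questions remain open. We do not determine the order of $E(B)$ itself. Moreover, the shape of the Euler product suggests that $Z(s)$ continues up to a natural boundary at $\sigma=4/5$, and we have not been able to prove this.

Let us outline the proof of Theorem \ref{t:comp} in the hardest range, where $x_1=q^2$ with $q$ of order $B^{1/2}$. We attach to $(x,y)$ the polynomial $\tau^3+3y\tau+2x$ and record its Taylor coefficients at suitable rational points $\tau$ of denominator $q$. This replaces a cubic congruence by a lattice. The link between $x^2+y^3$ and binary cubic forms goes back to Mordell \cite{M}, and related linearisations near the cusp are used by Elkies \cite{El} and by Chan and Koymans \cite{CK}. A single three-dimensional Poisson summation now does the work of the two Poisson summations and the reciprocity step in \cite{BB} (see also Young \cite{Y}).

The frequencies are cubic polynomials $P$, and $q$ appears through a phase $\e(q^2P(\xi))$, where $\e(z):=\exp(2\pi iz)$. A trivial estimate gives $B^{1+\ve}$. The new step is to sum over $q$. The resulting Weyl sum is large only if $P(\xi)$ is near a fraction $a/r$ with small denominator. In that case $P-a/r$ has small discriminant, and the syzygy of the binary cubic produces a point on a conic. Such points are rare unless the discriminant vanishes, and the terms where it does vanish contribute to $\beta$. This leads to an error $B^{3/4+\ve}$. However, the lattice counts too many points, and the correction involves a M\"obius variable. When this variable has size $T$ we obtain roughly $\min\{B^{3/4}T^{1/2},B/T\}$, whence the exponent $5/6$.

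Implied constants may depend on $\ve$, whose value can change from line to line.

\section{The height zeta function}\label{s:zeta}

Here we evaluate $V(s)$ and deduce Theorem \ref{t:zeta} from Theorem \ref{t:comp}. Write $V=V_\infty\prod_pV_p$. The region $H_\infty\le R$ has area $O(R^{5/6})$, so $V_\infty(s)$ is holomorphic and bounded for $\sigma\ge5/6+\ve$.

If $|\Delta|_p<|y|_p^3$ then $|x|_p^2=|y|_p^3$. Hence for $k\ge0$ the set $\{H_p\le p^k\}$ is the disjoint union of a box and some tubes, namely
\begin{equation}\label{tubes}
\begin{split}
\mathcal B(k)&:=\{|x|_p^2\le p^k,\ |y|_p^3\le p^k\},\\
\mathcal T(k,i)&:=\{|y|_p=p^{2i},\ |\Delta|_p\le p^k\}\qquad(2i\le k<6i).
\end{split}
\end{equation}

\begin{lemma}\label{l:V}
We have $V(s)=V_\infty(s)Z_1(s)Z_2(s)J(s)$, where
\begin{align*}
Z_1(s)&=\zeta(2s-1)^2\zeta(3s-2)^2\zeta(4s-3)^2\zeta(5s-4)\zeta(6s-5),\\
Z_2(s)&=\frac{\zeta(13s-10)^6\zeta(14s-11)^2}{\zeta(7s-5)^5\zeta(8s-6)^5\zeta(9s-7)^2\zeta(10s-8)\zeta(19s-15)^2}.
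\end{align*}
The Euler product $J(s)$ converges absolutely for $\sigma>5/6$. Its factors are rational in $p^{-s}$ and positive for real $s>5/6$.
\end{lemma}

\begin{proof}
The box has measure $p^{\lfloor k/2\rfloor+\lfloor k/3\rfloor}$. The tube has measure $(1-1/p)p^{k-i}$, since $\Delta=0$ has $p-1$ non-zero points modulo $p$, all smooth. Put $v=1/p$, $z=p^{1-s}$ and $g(z)=z+z^2+2z^3+2z^4+z^5$. Summing geometric series gives
\[
V_p(s)=\frac{(1-vz)\big(1+vg(z)-v^2zg(z)-v^3z^7\big)}{(1-vz^2)(1-vz^6)}.
\]
Expand the long factor formally as $\prod(1-v^az^b)^{-c(a,b)}$, where $b\le5a$. The terms with $a=1$ and the other three factors produce $Z_1$. Monomials with $a\ge2$ and $b\le6(a-1)$ may be left in $J$. The remaining exponents are the same as for $1+vg(z)$, for which
\[
\sum_bc(a,b)z^b=\frac1a\sum_{d\mid a}\mu(d)(-1)^{a/d-1}g(z^d)^{a/d}.
\]
We find $c(2,b)=-5,-5,-2,-1$ for $b=7,8,9,10$, and $c(3,b)=6,2,0$ for $b=13,14,15$. Finally $c(4,19)=-2$ and $c(4,20)=c(5,25)=0$. These give $Z_2$.
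\end{proof}

A very similar product occurs in \cite{E6}. Now $\int_1^\infty w(H/B)B^{-s-1}\dif B=H^{-s}/(s(s+1))$ for $H\ge1$, so the first assertion of Theorem \ref{t:zeta} follows on taking the Mellin transform of Theorem \ref{t:comp}. The real poles are read off from Lemma \ref{l:V}. Note that the pole of $\zeta(14s-11)^2$ at $6/7$ is cancelled by $\zeta(7s-5)^{-5}$.

Consider the segment $\sigma=17/20$, $|\Im s|\le T$. By Selberg's theorem \cite[Ch.~X]{T} the function $\zeta(10s-8)$ has $\gg T\log T$ zeros on it. No zeta function in the numerator of $Z_1Z_2$ is evaluated on the critical line, so together they have $O(T)$ zeros on the segment, by the Bohr--Landau theorem \cite[Ch.~IX]{T} and the functional equation. The same holds for $J$, since only finitely many of its periodic factors can vanish there. Lastly, $H_\infty$ has non-zero gradient almost everywhere on $\{H_\infty>1\}$. By the Riemann--Lebesgue lemma $V_\infty(s)$ therefore tends to the area of $\{H_\infty=1\}$ as $|\Im s|\to\infty$, and so has $O(1)$ zeros on the line. Thus infinitely many poles survive, and Theorem \ref{t:zeta} follows.

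\section{Technical preliminaries}

\subsection{Smooth weights}\label{s:weights}

We decompose the function $w(dH_\infty(x,y)/B)$ on $\RR_{>0}\times\RR^2$. By a smooth partition of unity we localise to
\begin{equation}\label{dyadic}
(1+y^2+\Delta^2)^{1/2}\asymp R,\qquad(1+x^4+y^6)^{1/12}\asymp Y,\qquad d\asymp D:=\frac B{RS},
\end{equation}
where $R,S,Y\gg1$ are powers of $2$. Then $H_\infty\asymp R$ and $Y^2\ll R\ll Y^6$. Put
\[
Y_1:=Y,\qquad Y_2:=R^{1/2}/Y,\qquad Y_3:=R/Y^3,
\]
so that
\begin{equation}\label{Y}
Y_1Y_3=Y_2^2,\qquad R=Y_1^2Y_2^2,\qquad1\ll Y_2\ll Y_1^2.
\end{equation}
Fix a small $c_0>0$. If $R\ge c_0Y^6$ we use the coordinates $\mathbf v=(d/D,x/Y^3,y/Y^2)$. Otherwise we call the piece \emph{cuspidal}. Then $x^2\asymp-y^3\asymp Y^6$, and we split according to the sign of $x$ and use $\mathbf v=(d/D,\Delta/R,y/Y^2)$. In both cases $\dif x\dif y\asymp(R/Y)\dif v_2\dif v_3$.

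Each piece is a function $F(\mathbf v)$ that does not depend on $B$. It is a smooth cut-off times $\max\{1,g\}-g$, where $g=dH_\infty/B$ is a maximum of $O(1)$ functions of $\mathbf v$ with bounded derivatives. (The term $|x|^{1/2}$ matters only if $|x|\ge1$ and $R\ll1$.) Hence $F$ is Lipschitz and its second derivatives are measures of finite mass, uniformly in $R,S,Y$.

Let $\omega_K(\mathbf v)=K^3\omega_1(K\mathbf v)$, with $\omega_1$ smooth, even, of integral $1$ and with small support. Then $F=\sum_{K=1,2,4,\dots}F_K$, where $F_1=F*\omega_1$ and $F_K=F*(\omega_K-\omega_{K/2})$ for $K>1$. The last kernel annihilates polynomials of degree at most $1$, so
\begin{equation}\label{norms}
\|\partial^\alpha F_K\|_\infty\ll_\alpha K^{|\alpha|-1},\qquad\|\partial^\alpha F_K\|_1\ll_\alpha K^{|\alpha|-2}.
\end{equation}
We call $W(d,x,y):=F_K(\mathbf v)$ a \emph{weight of scale} $K$. As \eqref{dyadic} still holds on its support,
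\begin{equation}\label{sumW}
w(dH_\infty/B)=\sum_WW,\qquad\sum_{W\text{ of scale }K}|W|\ll K^{-1}\mathbf 1_{dH_\infty\ll B}.
\end{equation}

\subsection{Quadratic Weyl sums}

From now on $\Xi\ge2$ is such that all size parameters, and the heights of all rational coefficients, are at most $\Xi^{O(1)}$. We write $a\la b$ for $a\ll\Xi^{O(\ve)}b$. A quantity is \emph{negligible} if it is $O_N(\Xi^{-N})$ for every $N$. For $\gamma\in\QQ$ with denominator $r$ let
\[
\mathcal G(\gamma):=\frac1r\sum_{q\bmod r}\e(\gamma q^2)\ll r^{-1/2}.
\]

\begin{lemma}\label{l:weyl}
Let $Q\gg1$ and $L\ge\Xi^\ve$. Let $\psi$ be smooth and supported on $q\asymp Q$, with $\psi^{(j)}\ll_j\Xi^{O(1)}(\Xi^{-\ve}L/Q)^j$. Let $\alpha\in\RR$, let $\mathcal C$ be a set of at most two rationals, and for a suitable constant $C$ put
\[
\mathcal R:=\#\{(a,r)\in\ZZ^2:1\le r\le CQ,\ |r\alpha-a|\le L/Q,\ a/r\notin\mathcal C\}.
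\]
Then, up to a negligible error,
\[
\sum_q\psi(q)\e(\alpha q^2)-\sum_{\gamma\in\mathcal C}\mathcal G(\gamma)\int\psi(q)\e((\alpha-\gamma)q^2)\dif q\ll\|\psi\|_2(L+\mathcal R)^{1/2}.
\]
\end{lemma}

\begin{proof}
Call a reduced fraction $a/r$ close if $r\le Q/L$ and $|r\alpha-a|\le c/Q$, for a small constant $c$. At most one fraction is close. If $\gamma$ is not close, then either $r>Q/L$ and its term on the left is $O(L^{1/2}\|\psi\|_2)$, or $|\alpha-\gamma|\gg L/Q^2$ and its term is negligible by partial integration. In both cases only $O(L)$ multiples $(a',r')$ of $(a,r)$ have $1\le r'\le CQ$ and $|r'\alpha-a'|\le L/Q$.

If some $\gamma\in\mathcal C$ is close, apply Poisson summation modulo $r$. The zero frequency is the term of $\gamma$. The frequency $l\ne0$ has a phase with derivative $\gg|l|/r\ge|l|L/Q$, so these frequencies are negligible.

If no $\gamma\in\mathcal C$ is close, square the sum over $q$ and apply Poisson summation to get
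\[
\sum_{u,a\in\ZZ}\e(\alpha u^2)\int\psi(q+u)\overline{\psi(q)}\,\e((2\alpha u-a)q)\dif q.
\]
Each integral is at most $\|\psi\|_2^2$, vanishes unless $u\ll Q$, and is negligible unless $|2\alpha u-a|\le L/Q$. This leaves $O(L+\mathcal R)$ pairs $(u,a)$.
\end{proof}

\subsection{Points on conics}

Take a non-singular integral ternary quadratic form whose matrix has determinant $\pm\delta$, and let $\delta_0$ be the greatest common divisor of the $2\times2$ minors. Browning and Heath-Brown \cite[Corollary~2]{BHB} show that the number of primitive zeros with $|x_i|\le B_i$, where $B_i\ge1$ and $\mathcal V=B_1B_2B_3$, is
\[
\ll\delta^\ve\big(1+(\mathcal V\delta_0^{3/2}/\delta)^{1/3}\big).
\]
The same bound holds in any symmetric convex body of volume $\mathcal V$. Indeed, in a basis of $\ZZ^3$ that is reduced for the body, its lattice points lie either in a plane or in such a box of volume $O(\mathcal V)$.

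\begin{lemma}\label{l:conic}
Let $c_1,c_2,c_3\in\QQ^*$, and let $\mathfrak d$ be the denominator of $c_3/c_2$. The equation $c_1u^2+c_2v^2=c_3r^2$ has $\la1+Q\mathfrak d^{-1/2}$ primitive solutions with $1\le r\ll Q$ and $|v|\le\Xi^{O(1)}$.
\end{lemma}

\begin{proof}
We may take the $c_i$ integral. The relevant part of the region $c_1u^2+c_2v^2\ll|c_3|Q^2$ is covered by $O(\log\Xi)$ centred parallelograms of area $O(|c_3|Q^2|c_1c_2|^{-1/2})$. So the count is $\la1+Q(\delta_0/|c_1c_2|)^{1/2}$, and $\delta_0\le|c_1|(c_2,c_3)=|c_1c_2|/\mathfrak d$.
\end{proof}

\section{Passage to cubic polynomials}

We introduce a third variable $\tau$ and change coordinates from $(\tau,x,y)$ to
\[
\tau_1:=\tau,\qquad\tau_2:=\tau^2+y,\qquad\tau_3:=\tau^3+3y\tau+2x.
\]
The Jacobian has absolute value $2$, and
\begin{align}
4\Delta&=\tau_3^2-6\tau_1\tau_2\tau_3+4\tau_1^3\tau_3+4\tau_2^3-3\tau_1^2\tau_2^2,\label{id1}\\
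\tau_3&=2(x-\theta^3)+(\tau-\theta)^2(\tau+2\theta)\qquad\text{if }y=-\theta^2.\label{id2}
\end{align}

\subsection{The finite places}

Let the symbol $[i_1,i_2,i_3]$ stand for the function
\[
(x,y)\mapsto\meas\{\tau\in\QQ_p:|\tau_1|_p\le p^{i_1},\ |\tau_2|_p\le p^{i_2},\ |\tau_3|_p\le p^{i_3}\}.
\]
On formal sums of symbols we define commuting operators
\[
\mathsf D[i_1,i_2,i_3]:=p^{-1}[i_1+1,i_2+2,i_3+3],\qquad\mathsf Q[i_1,i_2,i_3]:=p[i_1+1,i_2,i_3-1].
\]
On functions, $\mathsf D$ is the substitution $(x,y)\mapsto(p^3x,p^2y)$.

\begin{lemma}\label{l:local}
As power series in $u$ whose coefficients are functions on $\QQ_p^2$,
\[
\sum_{k\ge0}u^k\mathbf 1_{H_p=p^k}=(1-u^2\mathsf Q)^{-1}(1-u^6\mathsf D)^{-1}\Omega_p,
\]
where $\Omega_p$ is a finite sum of terms $\pm p^\kappa u^k[i_1,i_2,i_3]$. For odd $p$,
\begin{align*}
\Omega_p={}&(1-u^2)[0,0,0]+(1-u)\Big\{u^2\big([0,0,1]-p[0,0,-1]\big)\\
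&+u^3\big([0,1,1]+p[1,0,0]-p[0,0,0]-p[1,0,-1]\big)\\
&+u^4\big([0,1,2]+[1,1,1]-[0,1,1]-p[1,0,0]\big)\\
&+u^5\big([1,1,2]-p[1,1,0]\big)-(u^6+u^7)p[1,1,1]\Big\}.
\end{align*}
\end{lemma}

\begin{proof}
We identify the sets in \eqref{tubes} with their indicator functions. Let $p$ be odd. Then $\mathcal B(k)=[0,\lfloor k/3\rfloor,\lfloor k/2\rfloor]$ for $k\le5$, and $\mathcal B(k+6)=\mathsf D\mathcal B(k)$. We claim that
\begin{equation}\label{tubelift}
\mathcal T(k,i)=p^{2i-\lfloor k/2\rfloor}\big([i,i_2,k-3i]-[i-1,i_2,k-3i]\big),\qquad i_2=\lfloor k/2\rfloor-i.
\end{equation}
A point lies in the tube if and only if $y=-\theta^2$ with $|\theta|_p=p^i$ and $|x-\theta^3|_p\le p^{k-3i}$, and $\theta$ is then unique. Since $i_2<2i$, the conditions $|\tau|_p=p^i$ and $|\tau_2|_p\le p^{i_2}$ say that $y=-\theta^2$ for a unique $\theta$ with $|\theta|_p=p^i$ and $|\tau-\theta|_p\le p^{i_2-i}$. By \eqref{id2} the condition on $\tau_3$ then becomes $|x-\theta^3|_p\le p^{k-3i}$. This proves \eqref{tubelift}.

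On the right of \eqref{tubelift} the operators $\mathsf Q$ and $\mathsf D$ add $(2,1)$ and $(6,1)$ to $(k,i)$. Every pair with $2i\le k<6i$ arises exactly once in this way from a pair $(k_0,1)$ with $2\le k_0\le5$. Hence the identity holds with
\[
\Omega_p=(1-u)\Big\{(1-u^2\mathsf Q)\sum_{k=0}^5u^k\mathcal B(k)+\sum_{k=2}^5u^k\mathcal T(k,1)\Big\},
\]
which expands to the stated expression.

Let $p=2$. A box $\{|x|_2\le2^a,|y|_2\le2^b\}$ equals $2^{-i}[i,b,a-1]$ for all sufficiently negative $i$. Formula \eqref{tubelift} holds with $i_2$ lowered by $1$, by the same argument if $6i-k\ge3$ and by inspection modulo $4$ if $6i-k=2$. The remaining tubes are the $\mathsf D^a\mathcal T(5,1)$, and $\mathcal T(5,1)=\{|x|_2=8,|y|_2=4\}$ is a signed sum of four boxes. This alters $\Omega_2$ by finitely many terms.
\end{proof}

A \emph{datum} $\ba$ is a choice, for each $p$, of one term $\pm p^\kappa u^k[i_1,i_2,i_3]$ of $(1-u^6\mathsf D)^{-1}\Omega_p$, with $k=0$ for almost all $p$. We attach to it
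\[
n_\ba:=\prod_pp^k,\qquad\kappa_\ba:=\prod_p(\pm p^\kappa),\qquad A_l:=\prod_pp^{i_l}\quad(l=1,2,3).
\]
For a term of $\Omega_p$ with $p$ odd, put $\delta=1$ if $i_3=-1$ and $\delta=0$ otherwise. Its images under powers of $u^6\mathsf D$ inherit this value, and we set $t_\ba:=\prod_{p>2}p^\delta$. This is the M\"obius variable of the introduction.

For $q\ge1$ let $\Pi_{\ba,q}:=\prod_p[i_1+v_p(q),i_2,i_3-v_p(q)]$. Writing $H_f:=\prod_pH_p$, Lemma \ref{l:local} states that on the finite ad\`eles $\Ad_f^2$ we have
\begin{equation}\label{global}
\mathbf 1_{H_f=d}=\sum_{n_\ba q^2=d}\kappa_\ba\,q\,\Pi_{\ba,q}.
\end{equation}

\begin{lemma}\label{l:major}
On $\Ad_f^2$ we have
\[
\sum_{\ba,q}\frac{t_\ba|\kappa_\ba|\,q\,\Pi_{\ba,q}}{(n_\ba q^2)^{1+3\ve}}\ll H_f^{-1-\ve}.
\]
\end{lemma}

\begin{proof}
The left side is an Euler product. Let $p$ be odd. Every term of $\Omega_p$ has $i_1,i_2\in\{0,1\}$, $i_3\le i_2+1$ and
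\begin{equation}\label{ineq}
\max\{3i_1+i_3,2i_1+2i_2\}\le k,\qquad\delta+\kappa+\max\{2i_3,i_1+3i_2,2i_1+i_2+i_3\}\le k.
\end{equation}
For $j\ge0$ consider $\Phi=p^{\delta+\kappa+j}[i_1+j,i_2,i_3-j]$, of level $k'=k+2j$. Suppose that $\tau$ contributes to $\Phi(x,y)$, and put $p^n=\max\{1,|\tau|_p\}$, so that $n\le i_1+j$. By \eqref{id1},
\[
\log_pH_p\le\max\{2i_3,\ 3i_2,\ i_3-j+3n,\ 2i_2+2n\}\le k'.
\]
If $|y|_p\le p$ then $n=0$, and the contributing $\tau$ have measure at most $1$. Otherwise $|y|_p=p^{2n}$ with $n\ge1$, they have measure at most $2p^{i_2-n}$, and the first two entries of the maximum may be omitted. In both cases \eqref{ineq} gives $\Phi\le2p^{k'}/H_p$.

On $\ZZ_p^2$ we also have $\Phi\le3p^{k'-1}$ when $k'>0$. This follows from $\Phi\le p^{\delta+\kappa+j}$, except for the term $pu^2[0,0,-1]$ with $j=0$. In that case $\Phi/p$ is the number of roots of a monic cubic modulo $p$.

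These bounds persist under $\mathsf D$, which raises the level by $6$, since $H_p(x,y)\le p^6H_p(p^3x,p^2y)$. There are $O(k'+1)$ terms of level $k'$. So the Euler factor is $1+O(p^{-1-\ve})$ if $H_p=1$, and is $O(H_p^{-1-2\ve})$ in any case. The last bound holds for $p=2$ too, because the same argument gives $H_2\ll4^j$ and $\Phi\ll4^j/H_2$ for each of the finitely many terms of $\Omega_2$.
\end{proof}

\subsection{The real place}

Fix a datum $\ba$ and a weight $W$ of scale $K$, and put
\begin{equation}\label{Q}
Q:=(D/n_\ba)^{1/2}=(B/RSn_\ba)^{1/2}.
\end{equation}

\begin{lemma}\label{l:lift}
We have $W(n_\ba q^2,x,y)=\int_\RR\phi_q(\tau_1,\tau_2,\tau_3)\dif\tau$, where
\[
\phi_q(\tau_1,\tau_2,\tau_3)=\frac{Y_1}{Y_2}f\Big(\frac qQ,\frac{\tau_1}{Y_1},\frac{\tau_2}{Y_2},\frac{\tau_3}{Y_3}\Big).
\]
The function $f$ does not depend on $B$, is supported in a fixed compact subset of $\RR_{>0}\times\RR^3$, and obeys the bounds \eqref{norms}.
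\end{lemma}

\begin{proof}
Let $\omega$ be smooth, of integral $1$ and supported in $[-1,1]$. If $W$ is not cuspidal then $Y_l\asymp Y^l$, and we take $\phi_q=WY^{-1}\omega(\tau/Y)$.

If $W$ is cuspidal we take $\phi_q=2W|\tau|Y_2^{-1}\omega(\tau_2/Y_2)$ for $\tau x>0$, and $0$ otherwise. This has the right integral, as $Y_2$ is small compared with $-y$. Write $y=-\theta^2$ with $\theta x>0$. On the support $|\tau|\asymp Y$, $\tau-\theta\ll Y_2/Y$ and $x-\theta^3\ll Y_3$, whence $\tau_3\ll Y_3$ by \eqref{id2}.

In both cases $v_2$ and $v_3$ are polynomials in the $\tau_l/Y_l$ with bounded coefficients, by \eqref{id1} and \eqref{Y}. The bounds for $f$ follow from the chain rule, the $L^1$ norms being computed in the variables $(\tau,x,y)$.
\end{proof}

\subsection{Poisson summation}

By \eqref{sumW} and \eqref{global}, the left side of Theorem \ref{t:comp} equals $\sum_{\ba,W}\kappa_\ba\mathcal N(\ba,W)$, where
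\[
\mathcal N(\ba,W):=\sum_qq\sum_{(x,y)\in\QQ^2}\Pi_{\ba,q}(x,y)W(n_\ba q^2,x,y).
\]
Here $\Pi_{\ba,q}(x,y)$ is the density of the periodic set of $\tau\in\QQ$ for which
\[
(\tau_1,\tau_2,\tau_3)\in\Gamma_q:=(qA_1)^{-1}\ZZ\times A_2^{-1}\ZZ\times qA_3^{-1}\ZZ.
\]
The translation $\tau\mapsto\tau+\xi$ acts by the volume-preserving affine map
\[
T_\xi(\tau_1,\tau_2,\tau_3)=(\tau_1+\xi,\ \tau_2+2\tau_1\xi+\xi^2,\ \tau_3+3\tau_2\xi+3\tau_1\xi^2+\xi^3).
\]
By Lemma \ref{l:lift} the sum over $(x,y)$ is the mean value over $\xi\in\RR$ of $\sum_{\boldsymbol\tau\in\Gamma_q}\phi_q(T_{-q\xi}\boldsymbol\tau)$.

We apply Poisson summation to this sum, with $\hat\phi(\boldsymbol\eta)=\int\phi(\boldsymbol\tau)\e(\boldsymbol\eta\cdot\boldsymbol\tau)\dif\boldsymbol\tau$. The dual vector $(qg_1,g_2,m/q)$ is labelled by the polynomial
\[
P(\xi)=m\xi^3+g_2\xi^2+g_1\xi,\qquad(g_1,g_2,m)\in A_1\ZZ\times A_2\ZZ\times A_3\ZZ.
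\]
Choose an integer $\nu\ge1$ with $A_1\nu\in\ZZ$, $A_2\nu\in A_1\ZZ$ and $A_3\nu\in A_2\ZZ$. Let $\mu$ be the product of the counting measure on the $P$ with $\dif\xi/\nu$ on $[0,\nu]$. With $A:=A_1A_2A_3$ we obtain
\begin{equation}\label{poisson}
\mathcal N(\ba,W)=A\int\sum_q\psi_{P,\xi}(q)\e(q^2P(\xi))\dif\mu,
\end{equation}
where
\[
\psi_{P,\xi}(q):=q\,\hat\phi_q\big(qP'(\xi),\tfrac12P''(\xi),m/q\big).
\]

Write $\mathcal N=\mathcal N_0+\mathcal E$, according as $m=0$ or $m\ne0$. Restricting to $m=0$ replaces the sum over $\tau_3$ by an integral against $(A_3/q)\dif\tau_3=(2A_3/q)\dif x$. Since $2A_3/q$ is also the measure of the $x\in\Ad_f$ that satisfy the condition on $\tau_3$, we have
\begin{equation}\label{N0}
\mathcal N_0(\ba,W)=\sum_qq\sum_{y\in\QQ}\int_{\Ad_f}\Pi_{\ba,q}(x,y)\dif x\int_\RR W(n_\ba q^2,x,y)\dif x.
\end{equation}

\section{Asymptotic formula for $\mathcal E(\ba,W)$}

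Greatest common divisors and least common multiples of positive rationals are taken prime by prime. Put
\begin{gather*}
A_4:=(A_2^2,A_1A_3),\qquad A_6:=(A_1^2A_4,A_2A_4,A_3^2),\\
\fh:=A_4Y_2^2,\qquad\fb:=A_3Y_3,\qquad\fc:=A_3A_6^{-1/2}\ge1,
\end{gather*}
and take $\Xi=2+Q+K+R+n_\ba$. Recall that only $Q$ depends on $B$.

\begin{thm}\label{t:E}
There is a number $\lambda$, independent of $Q$, such that for all $Q>0$
\[
\mathcal E(\ba,W)-\lambda Q^2\la\min\{1,Q^{1/3}\}(E_1+E_2+E_3),
\]
where
\[
E_1=\frac{Y_1}{Y_2}\Lambda_1K^{1/2}Q^{3/2},\qquad E_2=\frac{Y_1}{Y_2}\Lambda_2KQ^{4/3},\qquad E_3=Y_1^{2/3}Y_2^{5/3}\Lambda_3Q^{5/3},
\]
and
\begin{gather*}
\Lambda_1=(1+\fh)^{1/2}(\fb+\fc+\fh+\fh\fc/\fb)^{1/2},\qquad\Lambda_2=(1+\fh)^{1/2}(\fc^2/\fb)^{1/3},\\
\Lambda_3=A\lcm(A_1^3A_3,A_2^3,A_3^2)^{-1/6}.
\end{gather*}
\end{thm}

For a small constant $Q_0$ we have $\mathcal E=0$ whenever $Q\le Q_0$. The case $Q=Q_0$ therefore bounds $\lambda$, and this gives the theorem for smaller $Q$. So we assume that $Q\gg1$.

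Up to a negligible error we may confine \eqref{poisson} to the set $\mathcal M$ of $(P,\xi)$ with
\[
|P'(\xi)|\le M_1:=\frac{\Xi^\ve K}{QY_1},\quad|\tfrac12P''(\xi)|\le M_2:=\frac{\Xi^\ve K}{Y_2},\quad0<|m|\le M_3:=\frac{\Xi^\ve KQ}{Y_3}.
\]
On $\mathcal M$ we apply Lemma \ref{l:weyl}, with $L=\Xi^{2\ve}K$, $\alpha=P(\xi)$, and $\mathcal C=\mathcal C(P)$ the set of values of $P$ at its rational critical points. We then extend the main terms back to all $(P,\xi)$ with $m\ne0$. By Cauchy's inequality, and up to a negligible error,
\begin{equation}\label{split}
\mathcal E=\mathcal S+O\big(A(\Sigma_1\Sigma_2)^{1/2}\big),
\end{equation}
where
\begin{gather*}
\Sigma_1:=\int_{\mathcal M}\|\psi_{P,\xi}\|_2^2\dif\mu,\qquad\Sigma_2:=\int_{\mathcal M}(L+\mathcal R)\dif\mu,\\
\mathcal S:=A\int_{m\ne0}\sum_{\gamma\in\mathcal C(P)}\mathcal G(\gamma)\int\psi_{P,\xi}(q)\e(q^2(P(\xi)-\gamma))\dif q\dif\mu.
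\end{gather*}

\subsection{Unfolding}

The substitution $P\mapsto P(\cdot+\nu)-P(\nu)$ permutes our polynomials, and $P(\nu)\in\ZZ$. Each of these integrals is thus $\nu^{-1}$ times a sum over orbits of $P$ of an integral over $\xi\in\RR$. The invariant $h:=g_2^2-3g_1m$ lies in $A_4\ZZ$. With $z=\xi+g_2/(3m)$ we have
\begin{equation}\label{z}
\tfrac12P''(\xi)=3mz,\qquad P'(\xi)=3mz^2-\frac h{3m}.
\end{equation}
Hence $h\ll M_2^2$ on $\mathcal M$, and
\begin{equation}\label{xi}
\meas\{\xi:|P'(\xi)|\le M_1\}\ll\min\{M_1|h|^{-1/2},(M_1/|m|)^{1/2}\}.
\end{equation}

Write $m=A_3m_0$, $h=A_4h_0$, $s_1=A_2^2/A_4$ and $s_2=A_1A_3/A_4$. The integers $s_1,s_2$ are coprime. They are square-free apart from a bounded power of $2$, since $|2i_2-i_1-i_3|\le1$ for odd $p$ in Lemma \ref{l:local}. The number of orbits with given $(m,h)$, divided by $\nu$, is
\begin{equation}\label{density}
\frac{A_4}{A_1A_2}\,\#\{v\bmod3s_2m_0:s_1v^2\equiv h_0\bmod3s_2m_0\},
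\end{equation}
as one sees on putting $g_2=A_2v$. If the congruence is soluble then $f_1=(s_1,3s_2m_0)$ divides $h_0$. There are then $O(2^{\omega(3s_2m_0)}f_1f_2)$ solutions, where $f_2^2$ is the largest square dividing $(h_0,3s_2m_0)/f_1$. So the cardinality in \eqref{density} is $\la\varrho(m,h)$, where
\[
\varrho(m,h):=\sum_{f_1\mid s_1}\ \sum_{f_1f_2^2\mid(h_0,3s_2m_0)}f_1f_2\le\varrho(0,h).
\]
Let $I$ be an interval and $m\neq0$. Interchanging summations, and using $(f_1f_2^2,3s_2)\ll(f_2,s_2)$ for the second bound, we get
\begin{equation}\label{rho}
\begin{gathered}
\sum_{h\in I}\varrho(m,h)\la\frac{|I|}{A_4}+\varrho(m,0),\\
\sum_{0<|m|\le M}\varrho(m,0)\la\frac M{A_3},\qquad\sum_{0<|h|\le M}\varrho(0,h)\la\frac M{A_4}.
\end{gathered}
\end{equation}
Put $\mu_0:=K^3/(AY_2^3)$. From \eqref{xi}--\eqref{rho} it follows that
\begin{equation}\label{mass}
\mu(\mathcal M\cap\{h\ne0\})\la\mu_0,\qquad\mu(\mathcal M\cap\{h=0\})\la\frac{A_4M_2}A\la\frac{\fh\mu_0}{K^2}.
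\end{equation}

\subsection{Estimation of $\Sigma_1$ and $\Sigma_2$}

\begin{lemma}\label{l:S1}
We have
\[
\Sigma_1\la\frac{Y_1^2Q^3}{Y_2^2A^2\mu_0}\Big(1+\fh+\frac\fb Q\Big).
\]
\end{lemma}

\begin{proof}
Fix $q\asymp Q$, and let $\mu_q$ be the image of $\mu|_{\mathcal M}$ under $(P,\xi)\mapsto(qP'(\xi),\frac12P''(\xi),m/q)$. Consider any box with sides $Y_1^{-1},Y_2^{-1},Y_3^{-1}$. It allows $O(1+Q/\fb)$ values of $m$. By \eqref{z} it then confines $z$ to an interval of length $O(1/(Y_2|m|))$, and for each $z$ it confines $h$ to an interval of length $O(|m|/(QY_1))$. By \eqref{rho} its $\mu_q$-measure is
\[
\la\frac{A_4}{A_1A_2}\sum_m\frac1{Y_2|m|}\Big(\frac{|m|}{QY_1A_4}+\varrho(m,0)\Big)\la\frac{1+\fh+\fb/Q}{AY_1Y_2Y_3}.
\]
Let $\chi$ be a bump function of dimensions $Y_1,Y_2,Y_3$ that equals $1$ on the support of $\phi_q$. Then $|\hat\phi_q|^2\ll|\hat\phi_q|^2*|\hat\chi|$, and Plancherel's theorem gives
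\[
\int|\hat\phi_q|^2\dif\mu_q\la A^{-1}(1+\fh+\fb/Q)\|\phi_q\|_2^2.
\]
Multiply by $q^2$ and integrate. Since $\|f\|_2^2\le\|f\|_1\|f\|_\infty\ll K^{-3}$, we have $\int\|\phi_q\|_2^2\dif q\ll(Y_1/Y_2)^2Q/(A\mu_0)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{l:S2}
We have
\[
\Sigma_2\la\mu_0\min\Big\{(1+\fh)KQ,\ \ K\fc+\fh+\frac{\fh\fc}\fb+\frac{K^2}{Q^{1/3}}\Big(\frac{\fc^2}\fb\Big)^{2/3}\Big\}.
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{mass} and $\mathcal R\ll Q+L$. For the second, attach to each pair $(a,r)$ counted by $\mathcal R$ the number
\begin{equation}\label{j}
j:=r^2\disc\Big(P-\frac ar\Big)=r^2g_1^2(g_2^2-4g_1m)+arg_2(4g_2^2-18g_1m)-27a^2m^2.
\end{equation}
A repeated root of a rational cubic is rational, so $a/r\notin\mathcal C(P)$ means that $j\ne0$. By \eqref{j}, $j=A_6j_0$ for an integer $j_0$ divisible by $(r,m_0)$. The Taylor coefficients of $P-a/r$ at $\xi$ are bounded by $L/(rQ),M_1,M_2,M_3$. The discriminant is translation invariant, so \eqref{Y} gives
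\[
j\ll L^4\big((Y_1Y_2)^{-2}+Y_2^{-3}+Y_3^{-2}\big)\ll L^4Y_3^{-2}.
\]
Thus $0<|j_0|\ll J_0:=L^4\fc^2/\fb^2$.

Suppose first that $h=0$. The pairs $(a,r)$ lie in a centred parallelogram of area $O(L)$. Either it has $O(L)$ lattice points, or they are all multiples of one vector. As $j$ is a quadratic form in $(a,r)$, we get $\mathcal R\ll L+J_0^{1/2}$. By \eqref{mass} these terms contribute $\la\mu_0\fh(1+\fc/\fb)$.

Now let $h\ne0$, and define $u\in\ZZ$ by $A_6u=r(2g_2^3-9g_1g_2m)-27am^2$. The syzygy of the binary cubic reads
\[
A_6^2u^2+27A_3^2j\,m_0^2=4h^3r^2.
\]
Fix $h$ and $j$. The greatest common divisor of $u,m_0,r$ divides $j_0$, so Lemma \ref{l:conic} shows that there are
\[
\la1+Q(j_0,N_h)^{1/2}|j_0|^{-1/2}
\]
triples $(u,m_0,r)$, where $N_h$ is the numerator of $4h^3/(27A_3^2A_6)$. The sum of this over $j_0$ is $\la J_0+QJ_0^{1/2}$. Since $P,u,r$ determine $a$, we deduce from \eqref{xi}--\eqref{rho} that
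\[
\int_{\mathcal M\cap\{h\ne0\}}\mathcal R\dif\mu\la\frac{A_4}{A_1A_2}\sum_{0<|h|\ll M_2^2}\frac{\varrho(0,h)M_1}{|h|^{1/2}}(J_0+QJ_0^{1/2})\la\mu_0\Big(\frac{K^3\fc^2}{Q\fb}+K\fc\Big).
\]
This integral is also $\la\mu_0(Q+K)$. We conclude with the inequality $\min\{a,b\}\le a^{1/3}b^{2/3}$.
\end{proof}

Pair the term $\fb/Q$ of Lemma \ref{l:S1} with the first bound of Lemma \ref{l:S2}, and the term $1+\fh$ with the second. This shows that the error in \eqref{split} is $\la E_1+E_2$.

\subsection{Rational critical points}

It remains to evaluate $\mathcal S$. A cubic $P$ with a rational critical point $\xi_0$ has the shape
\[
P(\xi_0+z)=mz^3+gz^2+\gamma,\qquad\gamma=m\xi_0^3-g\xi_0^2,\qquad g^2=h.
\]
Distinct critical points have distinct values $\gamma$. Unfolding, and replacing $z$ by $z/q$, we find that
\[
\mathcal S=A\sum_{g}\sum_{0\ne m\in A_3\ZZ}\fS(m,g)I(m,g),\qquad I(m,g):=\int\Psi(q,m/q)\dif q,
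\]
where $g$ runs over the rationals with $g^2\in A_4\ZZ$ and
\[
\Psi(q,b):=\int_\RR\hat\phi_q(3bz^2+2gz,\ 3bz+g,\ b)\,\e(bz^3+gz^2)\dif z.
\]
The factor $\fS(m,g)$ is $\nu^{-1}\sum\mathcal G(\gamma)$, summed over the admissible $\xi_0$ modulo $\nu$. By the Chinese remainder theorem $\fS=\prod_p\fS_p$, with
\[
\fS_p(m,g)=\int_{\mathcal D_p}\int_{\ZZ_p}\e(\{\gamma q^2\}_p)\dif q\dif\xi_0.
\]
Here $\{\cdot\}_p$ is the $p$-adic fractional part and
\[
\mathcal D_p=\{\xi_0\in\QQ_p:g-3m\xi_0\in A_2\ZZ_p,\ 3m\xi_0^2-2g\xi_0\in A_1\ZZ_p\}.
\]

We first bound $I$. Partial integration in $q$ gives $m\,\partial I/\partial m=\int(\Psi+q\Psi_q)(q,m/q)\dif q$, where $\Psi_q$ is the derivative in the first variable. By the $L^1$ bounds in Lemma \ref{l:lift}, both $\hat\phi_q(\boldsymbol\eta)$ and $q\partial_q\hat\phi_q(\boldsymbol\eta)$ are
\[
\ll_N b_N(q)Y_1Y_2^2K^{-1}\Big(1+\sum_lY_l|\eta_l|/K\Big)^{-N},\qquad\text{with }\int b_N(q)\dif q\ll Q.
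\]
In $\Psi$ we have $g^2=\eta_2^2-3\eta_1\eta_3$, and $|\eta_1|\le M$ holds on a set of $z$ of measure $O((M/|b|)^{1/2})$. Hence
\begin{equation}\label{I}
|I|+\Big|m\frac{\partial I}{\partial m}\Big|\ll_N\frac{Y_1^{1/2}Y_2^2Q^{3/2}}{(K|m|)^{1/2}}\Big(1+\frac{|m|}{M_3}+\frac{|g|}{M_2}\Big)^{-N}.
\end{equation}

Multiplying $m$ by a $p$-adic unit and dividing $\xi_0$ by it changes $\gamma$ by the square of a unit. So $\fS_p$ depends on $m$ only through $v=v_p(m)$. We may therefore write $\fS(\pm A_3n,g)=\sum_{l\mid n}c_g(l)$, where
\[
S_\theta(g):=\sum_{l\ge1}|c_g(l)|(A_3l)^{-\theta}
\]
is an Euler product. Suppose that it converges for some $\theta\in(1/2,1)$. Since $|\lfloor u\rfloor-u|\le u^\theta$, there is a constant $\overline\fS(g)$ such that $\sum_{0<m\le M}\fS(m,g)=\overline\fS(g)M+O(S_\theta(g)M^\theta)$ for all $M>0$. Partial summation and \eqref{I} now give
\begin{equation}\label{partial}
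\sum_m\fS(m,g)I(m,g)-\overline\fS(g)\int_\RR I(m,g)\dif m\ll\frac{S_\theta(g)Y_1^{1/2}Y_2^2Q^{3/2}M_3^{\theta-1/2}}{K^{1/2}(1+|g|/M_2)^{10}}.
\end{equation}
The integral equals $\iint q\Psi(q,b)\dif q\dif b$. This is a constant multiple of $Q^2$, because $\Psi$ depends on $q$ only through $q/Q$. Summing over $g$ produces the term $\lambda Q^2$, and we are left to bound $S_\theta(g)$.

\subsubsection*{Case 1: $g\ne0$}
Take $\theta=1/2+\ve$. Let $p\nmid6n_\ba h_0$. If $v=0$ then $\fS_p=1$. If $v\ge1$ then $\mathcal D_p$ is the union of $\ZZ_p$ and $2g/(3m)+\ZZ_p$, and $|\gamma|_p=p^{2v}$ on the second set, so that $\fS_p=1+p^{-v}$. For the other primes we use $|\fS_p|\le\meas\mathcal D_p$. This measure is the local factor of \eqref{density}, and the $f_1,f_2$ defined there satisfy $f_1f_2\le(3s_1(h_0,s_2)|m_0|)^{1/2}$. Hence
\[
S_\theta(g)\la h_0^\ve\,\frac{A_4}{A_1A_2}\Big(\frac{s_1(h_0,s_2)}{A_3}\Big)^{1/2}.
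\]
As $h_0=s_1(g/A_2)^2$ is an integer, $g=2^{-c}A_2g_0$ with $g_0\in\ZZ$ and $c$ an absolute constant. Moreover $(h_0,s_2)\ll(g_0,s_2)$. Summing \eqref{partial} over $g_0\ne0$ and multiplying by $A$, we get an error
\[
\la(A_3A_4Y_1K)^{1/2}Y_2Q^{3/2}=\frac{Y_1}{Y_2}(\fb\fh K)^{1/2}Q^{3/2}\le E_1.
\]

\subsubsection*{Case 2: $g=0$}
Take $\theta=2/3+\ve$, and write $i_l=v_p(A_l)$, so that $v\ge i_3$. The integral over $q$ in $\fS_p$ is $O(\min\{1,|m\xi_0^3|_p^{-1/2}\})$. Together with the definition of $\mathcal D_p$ this gives
\[
\fS_p\ll p^{\min\{v/3,\ v-i_2,\ (v-i_1)/2\}}\le p^{2v/3-\max\{3i_1+i_3,\ 3i_2,\ 2i_3\}/6}.
\]
If $p\nmid6n_\ba$ then $\fS_p=1$ for $v\le2$. This is clear for $v\le1$. For $v=2$ the extra $\xi_0$ have $|\gamma|_p=p$, and their Gauss sums cancel because they are proportional to the Legendre symbol of $p\xi_0$. It follows that $S_\theta(0)\la\Lambda_3/A$. By \eqref{partial} the error is
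\[
\la\Lambda_3Y_1^{1/2}Y_2^2Y_3^{-1/6}Q^{5/3}=E_3.
\]
This completes the proof of Theorem \ref{t:E}.

\section{Conclusion of the proof of Theorem \ref{t:comp}}

\subsection{The terms with $m=0$}

\begin{lemma}\label{l:zero}
The series $Z_0(s):=\sum_{y\in\QQ}\int_\Ad H(x,y)^{-s}\dif x$ converges for $\sigma>1$. For some constant $\beta_0$,
\[
\sum_{y\in\QQ}\int_\Ad w(H/B)\dif x=\int_{\Ad^2}w(H/B)\dif x\dif y+\beta_0B+O(B^{5/6+\ve}).
\]
\end{lemma}

\begin{proof}
Let $\sigma\ge5/6+\ve$. For each place $v$ let $V_v(s,n)$ be the Fourier transform at $n$ of $y\mapsto\int H_v(x,y)^{-s}\dif x$.

At the real place use the partition in $R$ and $Y$ from \S\ref{s:weights}. Each piece contributes a function of $y$ that is supported on $y\ll Y^2$, has size $O(R^{1-\sigma}Y^{-3})$, and has Lipschitz constant $O(|s|R^{1-\sigma}Y^{-3})$. Since $Y\gg R^{1/6}$, the sum of $R^{1-\sigma}/Y$ converges. The periodisation modulo $8$ of the whole function is therefore bounded, with Lipschitz constant $O(|s|)$. Parseval's identity and Cauchy's inequality give
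\[
\sum_{n\in\frac18\ZZ}(1+|n|)^\ve|V_\infty(s,n)|\ll|s|^{1/2+\ve}.
\]

At $p$, the measure of the fibre of $\mathcal B(k)$ over $y$ is invariant under translation by $\ZZ_p$, and by $p^{-1}\ZZ_p$ if $k\ge3$. On a tube $|y|_p\ge p^2$, and the fibre measure is unchanged when $y$ is multiplied by the square of a unit. It is thus invariant under $8\ZZ_p$, and under $p^{-1}\ZZ_p$ for odd $p$. Hence only $n\in\frac18\ZZ$ occur, and for odd $p$ with $v_p(n)=0$ we have
\[
V_p(s,n)=(1-p^{-s})(1+p^{-s}+p^{1-2s}).
\]
In every case $|V_p(s,n)|\le V_p(\sigma)\ll1$.

For $\sigma>1$ apply Poisson summation in $y$ for each value of $H_f$, and sum over these values. Everything converges absolutely, and we get
\[
Z_0(s)=\sum_{n\in\frac18\ZZ}\prod_vV_v(s,n)=V(s)+\zeta(2s-1)G(s),
\]
where $G(s)$ is holomorphic and $O(|s|^{1/2+\ve})$ for $\sigma\ge5/6+\ve$. There $\zeta(2s-1)\ll|s|^{1/6}$ away from its pole. It remains to integrate against $B^s/(s(s+1))$ and move the contour.
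\end{proof}

\subsection{The terms with $m\ne0$}

For powers of two $T,K\ge1$ let $\mathcal E_{T,K}(B)$ be the sum of $\kappa_\ba\mathcal E(\ba,W)$ over the data with $T\le t_\ba<2T$ and the weights of scale $K$.

\begin{lemma}\label{l:TK}
There are constants $\lambda_{T,K}$ such that, for $B\ge1$,
\begin{align}
\mathcal E_{T,K}(B)&\ll B^{1+\ve}/(TK),\label{phys}\\
\mathcal E_{T,K}(B)-\lambda_{T,K}B&\ll(BK)^\ve\big(B^{3/4}(TK)^{1/2}+B^{2/3}TK+B^{5/6}\big).\label{dual}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{phys} use $|\mathcal E|\le|\mathcal N|+|\mathcal N_0|$, and bound the indicator function in \eqref{sumW} by $O((B/dH_\infty)^{1+3\ve})$. By \eqref{N0} and Lemma \ref{l:major},
\[
\mathcal E_{T,K}(B)\ll\frac{B^{1+3\ve}}{TK}\big(Z(1+\ve)+Z_0(1+\ve)\big).
\]
Both series converge, by \eqref{BB} and Lemma \ref{l:zero}.

For \eqref{dual} we sum Theorem \ref{t:E}. By \eqref{Q} we have $\Xi^\ve\min\{1,Q^{1/3}\}\ll(BK)^{O(\ve)}(RSn_\ba)^{-\ve}$. So it suffices to bound the sums of $(RSn_\ba)^{-\ve}|\kappa_\ba|$ times
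\[
(T/t_\ba)^{1/2}E_1,\qquad(T/t_\ba)E_2,\qquad E_3
\]
by $O(B^{3/4}(TK)^{1/2})$, $O(B^{2/3}TK)$ and $O(B^{5/6})$ respectively. We bound each $\Lambda_l$ by a product of local factors, taking the largest monomial at each place. By \eqref{Y} the powers of $R$ and $Y$ that occur in the three sums amount to
\begin{gather*}
R^{-3/4}Y_1(Y_2+Y_1^{1/2})\ll1,\qquad R^{-2/3}Y_1Y_3^{-1/3}=Y_2^{-2}\ll1,\\
R^{-5/6}Y_1^{2/3}Y_2^{5/3}=Y_1^{-1}\ll1.
\end{gather*}
Hence the sums over $R,S,Y$ converge.

At an odd prime put $\eta=v_p(A_4)$ and $\gamma=i_3-\frac12v_p(A_6)$. The local factor of $\Lambda_l$ is $p^{\lambda_l}$, where
\begin{align*}
\lambda_1&=\tfrac12\max\{0,\eta\}+\tfrac12\max\{i_3,\gamma,\eta,\eta+\gamma-i_3\},\\
\lambda_2&=\tfrac12\max\{0,\eta\}+\tfrac13(2\gamma-i_3),\\
\lambda_3&=i_1+i_2+i_3-\tfrac16\max\{3i_1+i_3,3i_2,2i_3\}.
\end{align*}
A term therefore contributes $p^{-e_l-k\ve}$ to the $l$th sum, with
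\[
e_1=\frac{3k}4+\frac\delta2-\kappa-\lambda_1,\qquad e_2=\frac{2k}3+\delta-\kappa-\lambda_2,\qquad e_3=\frac{5k}6-\kappa-\lambda_3.
\]
The values are as follows.
\[
\begin{array}{l|cc|ccc|ccc}
\text{term}&\eta&\gamma&\lambda_1&\lambda_2&\lambda_3&e_1&e_2&e_3\\\hline
u^2[0,0,0]&0&0&0&0&0&3/2&4/3&5/3\\
u^2[0,0,1]&0&1&1/2&1/3&2/3&1&1&1\\
pu^2[0,0,-1]&-1&0&0&1/3&-1&1&1&5/3\\
u^3[0,1,1]&1&1/2&1&1/2&3/2&5/4&3/2&1\\
pu^3[1,0,0]&0&0&0&0&1/2&5/4&1&1\\
pu^3[0,0,0]&0&0&0&0&0&5/4&1&3/2\\
pu^3[1,0,-1]&0&0&1/2&1/3&-1/3&5/4&5/3&11/6\\
u^4[0,1,2]&2&1&2&1&7/3&1&5/3&1\\
u^4[1,1,1]&2&0&2&2/3&7/3&1&2&1\\
u^5[1,1,2]&2&1/2&2&2/3&19/6&7/4&8/3&1\\
pu^5[1,1,0]&1&0&1&1/2&3/2&7/4&11/6&5/3\\
pu^6[1,1,1]&2&0&2&2/3&7/3&3/2&7/3&5/3\\\hline
p^{-1}u^6[1,2,3]&4&0&4&1&5&3/2&4&1
\end{array}
\]
Up to sign, every non-constant term of $\Omega_p$ is one of the first twelve entries times a power of $u$. Applying $u^6\mathsf D$ to a term increases $e_l$ by at least the amount in the last row. All the $e_l$ are at least $1$, so each Euler factor is $1+O(p^{-1-\ve})$. The factor at $2$ is $O(1)$, by the last row. Thus the sums over $\ba$ converge too. So does the sum of the main terms, since only finitely many $\mathcal E(\ba,W)$ are non-zero for given $B$ and $K$.
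\end{proof}

Comparing \eqref{phys} and \eqref{dual} at $B=(TK)^6$ shows that $\lambda_{T,K}\ll(TK)^{-1+\ve}$. Now use \eqref{dual} for $TK\le B^{1/6}$ and \eqref{phys} otherwise. We obtain
\[
\sum_{\ba,W}\kappa_\ba\mathcal E(\ba,W)=B\sum_{T,K}\lambda_{T,K}+O(B^{5/6+\ve}).
\]
By \eqref{sumW}, \eqref{global} and \eqref{N0}, the sum of the $\kappa_\ba\mathcal N_0(\ba,W)$ is the quantity estimated in Lemma \ref{l:zero}. Adding the two proves Theorem \ref{t:comp}.

\section{Proof of Theorem \ref{main}}

Define $B\mathcal P(\log B)$ to be the residue of $Z(s)B^s/s$ at $s=1$. Then $\mathcal P$ has degree $7$, and its leading coefficient is $c_X$ by part (i) and \eqref{BB}.

\subsection{The average}

We claim that
\begin{equation}\label{meanV}
\int_T^{2T}|V(\sigma+it)|\dif t\ll T^{15/8+\ve}\qquad(T\ge1),
\end{equation}
uniformly for $(8+\Theta)/10+\ve\le\sigma\le2$. In this range every argument in $Z_2$ has real part at least $\Theta+\ve$. There $\zeta^{\pm1}\ll|t|^\ve$, by the argument of \cite[\S14.2]{T}. So only $Z_1$ matters.

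Suppose that $\Theta\le3/4$. By the functional equation and convexity,
\[
\zeta(\alpha+it)\ll|t|^{\max\{0,\ (\Theta-\alpha)/2,\ 1/2-\alpha\}+\ve}.
\]
The sum of these exponents over the eight factors of $Z_1$, at $\sigma=(8+\Theta)/10$, is a convex function of $\Theta$. It equals $17/20$ at $\Theta=1/2$ and $13/16$ at $\Theta=3/4$, and so it is less than $7/8$.

If $\Theta\ge3/4$ then $\sigma\ge7/8$. The bound $\zeta(\frac12+it)\ll|t|^{1/6+\ve}$ and convexity give
\[
\zeta(2s-1)^2\zeta(3s-2)^2\zeta(6s-5)\ll|t|^{1/6+1/4+1/3+\ve}.
\]
The mean of $|\zeta(4s-3)^2\zeta(5s-4)|$ is $O(T^{1/8+\ve})$, by Cauchy's inequality and the second and fourth moments. This proves \eqref{meanV}.

Since $\int_0^BN_U(u)\dif u=B\sum w(H/B)$, Theorem \ref{t:comp} and a contour shift now yield
\begin{equation}\label{explicit}
\int_1^BE(u)\dif u=\frac1{2\pi i}\int_{(\sigma)}\frac{V(s)B^{s+1}}{s(s+1)}\dif s+O(B^{11/6+\ve})
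\end{equation}
for $(8+\Theta)/10<\sigma<1$. The integral converges absolutely, which gives (ii).

\subsection{The pointwise bound}

Take $\sigma=11/12$, where $V_\infty Z_2J$ is bounded. The factors of $Z_1$ are evaluated on the lines $\alpha=1/2$ and $7/12$, and twice on each of $\alpha=2/3,3/4,5/6$. By \cite[Theorem~8.4]{Iv} and the fourth moment, $\int_1^T|\zeta(\alpha+it)|^k\dif t\ll T^{1+\ve}$ holds on these five lines with $k=4,4,9,12,18$ respectively. As $\frac14+\frac14+\frac29+\frac2{12}+\frac2{18}=1$, H\"older's inequality gives $\int_T^{2T}|V(\frac{11}{12}+it)|\dif t\ll T^{1+\ve}$.

Let $h=\pm B^{11/12}$. On our line
\[
\frac{(B+h)^{s+1}-B^{s+1}}{hs(s+1)}\ll B^{11/12}\min\{|s|^{-1},B^{1/12}|s|^{-2}\}.
\]
Hence \eqref{explicit} implies that $h^{-1}\int_B^{B+h}E(u)\dif u\ll B^{11/12+\ve}$. Part (i) follows because $N_U$ is non-decreasing.

\subsection{Oscillation}

The transform $\int_1^\infty E(B)B^{-s-1}\dif B$ is $Z(s)/s$ minus its polar part at $s=1$. The transform of $\overline E$ is the same function divided by $s+1$. By Theorem \ref{t:zeta} both are holomorphic at every real $s\ge17/20$, since $11/13<17/20$, and both have a non-real pole on $\sigma=17/20$.

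Suppose that $\pm E(B)\le cB^{17/20}$ for all large $B$. By Landau's theorem \cite[Lemma~15.1]{MV} the transform of the eventually non-negative function $cB^{17/20}\mp E(B)$ converges for $\sigma>17/20$. Its modulus there is at most $c/(\sigma-17/20)+O(1)$. For small $c>0$ this contradicts the existence of the pole. The same argument applies to $\overline E$, and (iii) follows.

\begin{thebibliography}{99}

\bibitem{BB} S. Baier and T.D. Browning, Inhomogeneous cubic congruences and rational points on del Pezzo surfaces. \emph{J. reine angew. Math.} \textbf{680} (2013), 69--151.

\bibitem{D5} R. de la Bret\`eche and T.D. Browning, On Manin's conjecture for singular del Pezzo surfaces of degree 4, I. \emph{Michigan Math. J.} \textbf{55} (2007), 51--80.

\bibitem{E6} R. de la Bret\`eche, T.D. Browning and U. Derenthal, On Manin's conjecture for a certain singular cubic surface. \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{40} (2007), 1--50.

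\bibitem{BSD} R. de la Bret\`eche and P. Swinnerton-Dyer, Fonction z\^eta des hauteurs associ\'ee \`a une certaine surface cubique. \emph{Bull. Soc. Math. France} \textbf{135} (2007), 65--92.

\bibitem{BHB} T.D. Browning and D.R. Heath-Brown, Counting rational points on hypersurfaces. \emph{J. reine angew. Math.} \textbf{584} (2005), 83--115; arXiv:math/0404456.

\bibitem{CLT} A. Chambert-Loir and Y. Tschinkel, Igusa integrals and volume asymptotics in analytic and adelic geometry. \emph{Confluentes Math.} \textbf{2} (2010), 351--429.

\bibitem{CK} S. Chan and P. Koymans, Counting elliptic curves by discriminant. arXiv:2611.31390.

\bibitem{CDH} D. Colpo, U. Derenthal and D. Hwang, Rational points of bounded height on a del Pezzo surface of degree one. arXiv:2612.22699.

\bibitem{El} N.D. Elkies, Rational points near curves and small nonzero $|x^3-y^2|$ via lattice reduction. \emph{ANTS IV}, Lecture Notes in Comput. Sci. \textbf{1838}, Springer, 2000, 33--63.

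\bibitem{FMT} J. Franke, Y.I. Manin and Y. Tschinkel, Rational points of bounded height on Fano varieties. \emph{Invent. Math.} \textbf{95} (1989), 421--435.

\bibitem{Iv} A. Ivi\'c, \emph{The Riemann zeta-function}. Wiley, 1985.

\bibitem{MV} H.L. Montgomery and R.C. Vaughan, \emph{Multiplicative number theory I}. Cambridge University Press, 2007.

\bibitem{M} L.J. Mordell, \emph{Diophantine equations}. Academic Press, 1969.

\bibitem{OAI} OpenAI, The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$. Preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{P} E. Peyre, Hauteurs et mesures de Tamagawa sur les vari\'et\'es de Fano. \emph{Duke Math. J.} \textbf{79} (1995), 101--218.

\bibitem{T} E.C. Titchmarsh, \emph{The theory of the Riemann zeta-function}. 2nd ed., Oxford University Press, 1986.

\bibitem{Y} M.P. Young, The number of solutions to Mordell's equation in constrained ranges. \emph{Mathematika} \textbf{61} (2015), 708--718.

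\end{thebibliography}

\end{document}
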